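\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent{\it Proof --} }
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\RR{{\mathcal R}}
\def\LL{{\mathcal L}}
\def\un{{\bf 1}}
\def\<{\langle}
\def\>{\rangle}

\title{The size of the trees needed to distinguish two graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least $N$ such that two weighted graphs on $n$ vertices with
the same homomorphism numbers from all trees with at most $N$ vertices have
the same homomorphism numbers from all trees. It is given by a closed formula
of order $3^{n/3}$, and is attained by multigraphs. Trees of exponential size
are also necessary for simple graphs of bounded degree, and replacing trees by
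graphs of any fixed treewidth does not remove the exponential.
\end{abstract}

\maketitle

\section{Introduction}

Many equivalence relations on graphs can be described by counting
homomorphisms from a fixed class of graphs. The class of all graphs gives
isomorphism~\cite{Lo}. By a theorem of Dvo\v r\'ak~\cite{Dv}, found again by
Dell, Grohe and Rattan~\cite{DGR}, trees give equivalence under colour
refinement, and graphs of bounded treewidth give the higher Weisfeiler--Leman
equivalences. The polynomials counting homomorphisms from rooted trees also
occur in numerical analysis, as the elementary weights of Runge--Kutta
methods~\cite{Bu}.

These criteria involve infinitely many equalities, and one would like to know
how many of them have to be checked for two graphs on $n$ vertices. In the
case of isomorphism, graphs with at most $n$ vertices are enough. For the
class of paths, $2n$ vertices are enough, by the Cayley--Hamilton theorem.

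For trees, the known bounds are far apart. Using the linear algebra of
homomorphism vectors developed in~\cite{GRS}, Seppelt~\cite{Se} obtained, for
a large family of classes of bounded treewidth, upper bounds (\emph{witness
functions}) which are exponential in a polynomial of $n$, and polynomial ones
in the case of bounded pathwidth. On the other side, colour refinement may
need $n-1$ rounds~\cite{KM}, which forces trees of linear depth. We are not
aware of a superpolynomial lower bound on their size in the literature.

The present paper solves this problem exactly for weighted graphs and for
multigraphs. The optimal number of vertices is
\begin{equation}\label{values}
N(n)=2,\ 4,\ 6,\ 10,\ 14,\ 22,\ 32,\ 46,\ 68,\ 98,\ 140,\ \ldots
\qquad(n=1,2,3,\ldots),
\end{equation}
and $N(n)+1$ is multiplied by $3$ when $n\ge 6$ is increased by $3$
(Theorem~\ref{main}). The proof regards a rooted tree as a vector of
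polynomials in the entries $a_{ij}$ of a matrix. Gluing roots then becomes a
pointwise product, and the question is how slowly a subalgebra of $\R^n$ can
be generated.

For simple graphs, the optimal size is $2^{\Theta(n)}$, with a lower bound
given by Fibonacci numbers (Theorem~\ref{fibo}). We do not determine the base
of the exponential in this case. Finally, we show that no class of bounded
treewidth containing the trees has a subexponential witness function
(Theorem~\ref{tw}).

These last two results use graphs built from linear systems over $\F_2$, a
device due to Cai, F\"urer and Immerman~\cite{CFI}. Layered systems with
expansion were used in~\cite{BN,GLN} to bound from below the number of rounds
of the Weisfeiler--Leman algorithm, and our last construction is of the same
kind. Its closest analogues are the lower bounds on the size of tree-like
resolution proofs of small width in~\cite{Ra,BLV}. None of these results is
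needed below.

\section{Rooted trees and their polynomials}

Throughout, $[n]=\{1,\ldots,n\}$, and $\R^n$ is an algebra for the pointwise
product, with unit $\un$ and standard scalar product $\<\,,\>$. A subalgebra
(always containing $\un$) consists of the vectors which are constant on the
blocks of some partition of $[n]$.

\subsection{Reminders on homomorphism numbers}

A \emph{weighted graph} on $n$ vertices is a real symmetric $n\times n$ matrix
$A=(a_{ij})$. It is a \emph{multigraph} (loops being allowed) if its entries
are nonnegative integers. A simple graph is identified with its adjacency
matrix. For a finite simple graph $F$, one sets
\begin{equation}
\hom(F,A)=\sum_{f:V(F)\to[n]}\ \prod_{uv\in E(F)}a_{f(u)f(v)}.
\end{equation}
We say that $F$ \emph{distinguishes} $A$ and $A'$ if $\hom(F,A)\ne\hom(F,A')$.
Let $N(n)$ be the least integer such that any two weighted graphs on $n$
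vertices which are distinguished by a tree are distinguished by a tree with at
most $N(n)$ vertices.

\subsection{The algebra of rooted trees}

Let $\RR$ be the real vector space with basis the rooted trees, and let
$\RR_w$ be spanned by those with at most $w$ edges. The product of two rooted
trees is obtained by identifying their roots, and $B_+(T)$ is obtained by
joining the root of $T$ to a new root. Thus, a tree whose root carries the
\emph{branches} $T_1,\ldots,T_d$ is equal to $B_+(T_1)\cdots B_+(T_d)$.

A matrix $A$ defines an algebra morphism $h_A:\RR\to\R^n$ by
\begin{equation}
h_A(\bullet)=\un,\qquad
h_A\bigl(B_+(T_1)\cdots B_+(T_d)\bigr)=\bigl(Ah_A(T_1)\bigr)\cdots
\bigl(Ah_A(T_d)\bigr).
\end{equation}
For example, if $T$ is the path with four vertices, rooted at an inner vertex,
\begin{equation}
h_A(T)_i=\sum_{j,k,l}a_{ij}a_{ik}a_{kl}.
\end{equation}
When $A$ is symmetric, $\<\un,h_A(T)\>=\hom(T,A)$, whatever the root of $T$.

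\subsection{Filtrations}

By a \emph{filtration}, we mean an increasing sequence $(U_w)_{w\ge0}$ of
subspaces of $\R^n$ such that $\un\in U_0$ and $U_aU_b\subseteq U_{a+b}$. We
set $U_{-1}=0$. The basic example is
\begin{equation}
V_w(A)=h_A(\RR_w).
\end{equation}
The first of the next two lemmas will give the upper bounds, and the second
one the lower bounds.

\begin{lemma}\label{adjoin}
Let $(U_w)$ be a filtration, $B\subseteq U_W$ a subalgebra, and
$x\in U_{W+1}\setminus B$. If $c=\dim B[x]-\dim B$, then
$B[x]\subseteq U_{c(W+1)}$.
\end{lemma}

\Proof
Let $M_k=B+Bx+\cdots+Bx^k$. If $M_k=M_{k-1}$, this space is stable under
multiplication by $x$, and is equal to $B[x]$. So the $M_k$ increase strictly
until $M_a=B[x]$, for some $1\le a\le c$.

If $a<c$, then $B[x]\subseteq U_{W+a(W+1)}\subseteq U_{c(W+1)}$.

If $a=c$, each step adds exactly one dimension. Since $M_{k-1}$ is a
$B$-module different from $M_k$, it does not contain $x^k$, for $1\le k\le c$.
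Hence $B[x]$ is spanned by $B$ and $x,\ldots,x^c$, which all lie in
$U_{c(W+1)}$.
\qed

\begin{lemma}\label{agree}
Let $A,A'$ be weighted graphs and $(U_w)$ a filtration such that
$AU_w\subseteq U_{w+1}$ for all $w$. Then $V_w(A)\subseteq U_w$. If moreover
$A$ and $A'$ coincide on $U_{W-1}$, then $h_A(T)=h_{A'}(T)$ for every rooted
tree whose branches have at most $W$ vertices each, and no tree with at most
$2W+1$ vertices distinguishes $A$ and $A'$.
\end{lemma}

\Proof
The inclusion is immediate by induction. A branch $T_i$ with at most $W$
vertices has at most $W-1$ edges, so that $h_A(T_i)\in U_{W-1}$. By induction,
$h_{A'}(T_i)=h_A(T_i)$, whence $A'h_{A'}(T_i)=Ah_A(T_i)$. Finally, if a tree
with at most $2W+1$ vertices is rooted at a centroid, its branches have at
most $W$ vertices.
\qed

\section{Weighted graphs and multigraphs}

\subsection{An integer sequence}

Define
\begin{equation}\label{omega}
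\omega(0)=0,\qquad
\omega(m)=\max_{1\le c\le m}\ c\,\bigl(\omega(m-c)+1\bigr).
\end{equation}
This sequence is strictly increasing, and begins with $0,1,2,4,6,10,15,22$.

\begin{theorem}\label{main}
For all $n\ge1$,
\begin{equation}
N(n)=2\,\omega(n-1)+2,
\end{equation}
and this number cannot be lowered by restricting to multigraphs. The first
values are those of~\eqref{values}, and for $j\ge0$,
\begin{equation}\label{closed}
\begin{split}
N(3j+6)&=23\cdot3^j-1,\\
N(3j+7)&=33\cdot3^j-1,\\
N(3j+8)&=47\cdot3^j-1.
\end{split}
\end{equation}
\end{theorem}

The two inequalities are Propositions~\ref{upper} and~\ref{lower} below. Let
us first derive~\eqref{closed} from~\eqref{omega}. For $c\ge4$, we have
$c\le2(c-2)$, so that
\begin{equation}
c\,(\omega(m-c)+1)\le 2(c-2)(\omega(m-c)+1)\le 2\,\omega(m-2).
\end{equation}
Hence only $c\le3$ matters. For $m\ge3$, the numbers $u_m=2\omega(m)+3$
therefore satisfy
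\begin{equation}
u_m=\max(u_{m-1}+2,\ 2u_{m-2}+1,\ 3u_{m-3}).
\end{equation}
This gives $u_5,\ldots,u_{10}=23,33,47,69,99,141$, so that $u_m=3u_{m-3}$ for
$m=8,9,10$. For $m\ge11$, we have by induction
$u_{m-1}+2=3u_{m-4}+2\le3u_{m-3}$ and $2u_{m-2}+1=6u_{m-5}+1\le3u_{m-3}$.
Thus $u_m=3u_{m-3}$ for all $m\ge8$, which gives~\eqref{closed}.

\subsection{The upper bound}

\begin{proposition}\label{upper}
If two weighted graphs $A,A'$ on $n$ vertices are distinguished by no tree
with at most $2\omega(n-1)+2$ vertices, they are distinguished by no tree.
\end{proposition}

\Proof
Write $h=h_A$ and $h'=h_{A'}$. The hypothesis reads
\begin{equation}\label{hyp}
\<\un,h(P)\>=\<\un,h'(P)\>\qquad\text{for all }P\in\RR_{2\omega(n-1)+1}.
\end{equation}
Consider the filtration
\begin{equation}
\Delta_w=\{v\in\R^n\mid v=h(P)=h'(P)\text{ for some }P\in\RR_w\}.
\end{equation}
It depends on the numbering of the vertices of $A'$, which we are free to
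change. Say that a subalgebra $B$ of dimension $d$ is \emph{good} if
$B\subseteq\Delta_{\omega(d-1)}$. The subalgebra $\R\un$ is good. Choose the
numbering of $A'$ and a good subalgebra $B$ so that $d$ is maximal, and let
$W=\omega(d-1)$.

If $d=n$, then~\eqref{hyp}, applied to products $P_1B_+(P_2)$ with
$P_1,P_2\in\RR_W$, gives $\<b_1,Ab_2\>=\<b_1,A'b_2\>$ for all
$b_1,b_2\in\R^n$. So $A=A'$.

Suppose now that $D=n-d\ge1$. By~\eqref{omega},
\begin{equation}\label{room}
(D+1)(W+1)\le 2D\bigl(\omega(n-1-D)+1\bigr)\le2\,\omega(n-1).
\end{equation}
Let $b\in B$, $x=Ab$ and $x'=A'b$. There is $Q\in\RR_{W+1}$ such that $x=h(Q)$
and $x'=h'(Q)$. We claim that on each block $C$ of the partition of $B$, the
vectors $x$ and $x'$ take the same values with the same multiplicities. By
Newton's identities, it is enough to check that
\begin{equation}\label{power}
\sum_{i\in C}x_i^k=\sum_{i\in C}(x'_i)^k\qquad(1\le k\le|C|).
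\end{equation}
Note that $|C|\le D+1$.

If $|C|\le D$, take $P_C\in\RR_W$ such that $h(P_C)=h'(P_C)$ is the indicator
of $C$. Then $P_CQ^k\in\RR_{(D+1)(W+1)}$, and~\eqref{power} follows
from~\eqref{hyp} and~\eqref{room}.

If $|C|=D+1$, all the other blocks are singletons, on which $x=x'$ by the
previous case. Then~\eqref{power} follows from~\eqref{hyp} applied to
$Q^k\in\RR_{(D+1)(W+1)}$. This proves the claim.

We can thus renumber the vertices of $A'$ inside the blocks so that $x'=x$.
After this, $B$ is still good, and $x\in\Delta_{W+1}$. If $x\notin B$,
Lemma~\ref{adjoin} gives
\begin{equation}
B[x]\subseteq\Delta_{c(W+1)}\subseteq\Delta_{\omega(d+c-1)},
\qquad c=\dim B[x]-d,
\end{equation}
contradicting the maximality of $d$. So $x$ is constant on the blocks, and the
claim shows that $x'=x$ without any renumbering.

Hence $Ab=A'b\in B$ for all $b\in B$. By induction, $h(T)=h'(T)\in B$ for
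every rooted tree $T$.
\qed

\subsection{Extremal multigraphs}\label{extremal}

Let $(c_1,\ldots,c_r)$ be a composition of $n-1$, and set
\begin{equation}
W_0=0,\qquad W_j=c_j(W_{j-1}+1).
\end{equation}
Split $\{2,\ldots,n\}$ into sets $Y_1,\ldots,Y_r$ with $|Y_j|=c_j$. Let $x_j$
be a vector taking the values $1,\ldots,c_j$ on $Y_j$, and vanishing
elsewhere. The vectors
\begin{equation}\label{basis}
\un,\quad x_1,\ldots,x_1^{c_1},\quad\ldots,\quad x_r,\ldots,x_r^{c_r}
\end{equation}
form a basis of $\R^n$. Give $\un$ the weight $0$ and $x_j^k$ the weight
$k(W_{j-1}+1)$, so that the weights increase strictly along~\eqref{basis}. Let
$U_w$ be spanned by the basis vectors of weight at most $w$. This is a
filtration: $x_ix_j=0$ for $i\ne j$, and for $k>c_j$, the vector $x_j^k$ is a
combination of $x_j,\ldots,x_j^{c_j}$.

Orthogonalize~\eqref{basis} by the Gram--Schmidt process, without normalizing.
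A basis vector of weight $w$ is replaced by a rational vector of $U_w$,
orthogonal to $U_{w-1}$. Let $q_j$ and $p_j$ be the vectors replacing $x_j$
and $x_j^{c_j}$, and let $p_0=\un$. Define
\begin{equation}
A=\lambda\sum_{j=1}^r\bigl(q_j\,p_{j-1}^{\,t}+p_{j-1}\,q_j^{\,t}\bigr)
  +\nu\,\un\un^t,
\qquad A'=A+\lambda\,p_r\,p_r^{\,t},
\end{equation}
where the positive integers $\lambda,\nu$ are chosen so that $A$ and $A'$ are
multigraphs.

\begin{proposition}\label{lower}
We have $V_w(A)=U_w$ for all $w$. The smallest tree distinguishing $A$ and
$A'$ has exactly $2W_r+2$ vertices.
\end{proposition}

\Proof
The vectors $p_{j-1}$ and $q_j$ have the consecutive weights $W_{j-1}$ and
$W_{j-1}+1$, and a vector of $U_w$ is orthogonal to the orthogonalized vectors
of weight greater than $w$. Hence $AU_w\subseteq U_{w+1}$, and
$V_w(A)\subseteq U_w$.

Suppose that $V_w(A)=U_w$ for $w\le W_{j-1}$, which is true for $j=1$. Since
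\begin{equation}
Ap_{j-1}\equiv\lambda\,\<p_{j-1},p_{j-1}\>\,q_j\pmod{U_{W_{j-1}}},
\end{equation}
the space $V_{W_{j-1}+1}(A)$ contains $q_j$, and therefore $x_j$. Taking
powers, we get $V_w(A)=U_w$ for $w\le W_j$. This proves the first assertion.

Let $W=W_r$. The matrices $A$ and $A'$ coincide on $U_{W-1}$, so by
Lemma~\ref{agree}, no tree with at most $2W+1$ vertices distinguishes them.
Since $p_r\in V_W(A)$, there is a rooted tree $T$ with at most $W$ edges such
that $\<p_r,h_A(T)\>\ne0$. By the same lemma, $h_{A'}(T)=h_A(T)$. The tree
$T'$ obtained by joining the roots of two copies of $T$ by an edge has at most
$2W+2$ vertices, and
\begin{equation}
\hom(T',A')-\hom(T',A)=\lambda\,\<p_r,h_A(T)\>^2\ne0.
\end{equation}
\qed

By~\eqref{omega}, some composition satisfies $W_r=\omega(n-1)$. This completes
the proof of Theorem~\ref{main}.

For example, when $n=4$, the best composition is $(1,2)$. Two multigraphs with
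a filtration of this type, and with smaller entries than those of the general
formula, are
\begin{equation}
A=\begin{pmatrix}5&4&0&0\\4&0&2&3\\0&2&1&6\\0&3&6&1\end{pmatrix},
\qquad
A'=\begin{pmatrix}6&2&1&0\\2&4&0&3\\1&0&2&6\\0&3&6&1\end{pmatrix}.
\end{equation}
Here $A'=A+pp^t$ with $p=(1,-2,1,0)$, the space $U_1$ is spanned by $\un$ and
$(0,0,0,1)$, $U_2=U_3=p^\perp$, and $U_4=\R^4$. No tree with at most $9$
vertices distinguishes $A$ and $A'$. But $A^2\un=(81,84,87,91)$, and
$\<p,(A^2\un)^2\>=18$. So the homomorphism numbers differ by $18^2$ for the
tree obtained by joining the midpoints of two paths with five vertices.

\subsection{Separation of vertices}

The same lemmas give the exact answer for two vertices of one graph.

\begin{corollary}
Let $A$ be any real $n\times n$ matrix, $n\ge2$. If $h_A(T)_i\ne h_A(T)_j$ for
some rooted tree $T$, this holds for one with at most $\omega(n-2)+2$
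vertices. The bound is attained by a multigraph.
\end{corollary}

\Proof
Start from $B=\R\un$, and as long as $AB\not\subseteq B$, adjoin to $B$ a
vector $x\in AB\setminus B$. By Lemma~\ref{adjoin}, we have
$B\subseteq V_{\omega(\dim B-1)}(A)$ at each step. The last subalgebra
contains all the $h_A(T)$. So $i$ and $j$ are separated by one of the adjoined
vectors, and these lie in $V_{\omega(n-2)+1}(A)$.

For sharpness, take in Section~\ref{extremal} a composition such that $c_r=1$
and $W_{r-1}=\omega(n-2)$. The vertex $1$ and the vertex of $Y_r$ are
separated by $x_r$, but by no vector of $U_{W_{r-1}}$.
\qed

\medskip
{\bf Note.} If $A$ is the matrix of a Runge--Kutta method, the $h_A(T)_i$ are
the elementary weights of its $i$th stage~\cite{Bu}. Thus, two stages of an
$n$-stage method which agree up to order $\omega(n-2)+2$ agree to all orders,
and no smaller order suffices in general.

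\section{Simple graphs}

\subsection{Graphs attached to linear systems}

Let $\Gamma$ be a simple graph. Suppose that each vertex $z$ of $\Gamma$
carries a nonempty set $X_z\subseteq\F_2^{d_z}$ defined by linear equations,
and that each edge $zz'$ carries a linear equation in the coordinates of
$X_z\times X_{z'}$. Let $G$ be the simple graph on the disjoint union of the
$X_z$ in which $y\in X_z$ and $y'\in X_{z'}$ are adjacent if $zz'$ is an edge
and $(y,y')$ satisfies its equation. Let $G_0$ be obtained in the same way
after replacing all the right-hand sides by $0$. It has as many vertices as
$G$.

A homomorphism $F\to G$ consists of a homomorphism $\phi:F\to\Gamma$ and of a
solution of a linear system, which we call the \emph{system of $\phi$}. The
following observation is standard (see, \emph{e.g.},~\cite{Ro}).

\begin{lemma}\label{lift}
A graph $F$ distinguishes $G$ and $G_0$ iff the system of some
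$\phi:F\to\Gamma$ has no solution.
\end{lemma}

\Proof
The lifts of $\phi$ to $G_0$ are the solutions of the associated homogeneous
system. So $\phi$ has either as many lifts to $G$ as to $G_0$, or no lift to
$G$ and at least one to $G_0$.
\qed

\subsection{A Fibonacci family}

Let $f_1=f_2=1$, $f_3=2,\ldots$ be the Fibonacci numbers.

\begin{theorem}\label{fibo}
For every $\ell\ge2$, there are two simple graphs with $4\ell+6$ vertices and
maximum degree at most $8$ for which the smallest distinguishing tree has
exactly $4f_{\ell+2}$ vertices.
\end{theorem}

\Proof
Take $X_{-1}=X_0=\{(0,0)\}$, $X_i=\F_2^2$ for $1\le i\le\ell$, and
$X_u=X_{u'}=\F_2$. For $y=(a,b)$, let $|y|=a+b\in\F_2$. For
$\varepsilon\in\F_2$, the graph $G_\varepsilon$ has the following edges:
\begin{itemize}
\item for $1\le i\le\ell$, $(a,b)\in X_i$ is joined to $y\in X_{i-1}$ if
$a=|y|$, and to $y\in X_{i-2}$ if $b=|y|$;
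\item $a\in X_u$ and $a\in X_{u'}$ are joined to $y\in X_\ell$ if $a=|y|$;
\item $a\in X_u$ is joined to $a'\in X_{u'}$ if $a+a'=\varepsilon$.
\end{itemize}
Let $A_\varepsilon$ be its adjacency matrix, and let $\gamma_i=2f_{i+2}-2$, so
that $\gamma_{-1}=\gamma_0=0$ and $\gamma_i=\gamma_{i-1}+\gamma_{i-2}+2$.

We give weight $0$ to the indicator $\un_z$ of each $X_z$. For
$1\le i\le\ell$, let $\alpha_i,\beta_i,\pi_i$ be the vectors equal to
$(-1)^a$, $(-1)^b$, $(-1)^{a+b}$ on $X_i$ and to $0$ elsewhere. We give them
the weights $\gamma_{i-1}+1$, $\gamma_{i-2}+1$ and $\gamma_i$. The vectors
$\chi,\chi'$ equal to $(-1)^a$ on $X_u$, $X_{u'}$ respectively, and to $0$
elsewhere, get the weight $\gamma_\ell+1$. Let $U_w$ be spanned by those of
these vectors which have weight at most $w$. Since the weight of
$\pi_i=\alpha_i\beta_i$ is the sum of those of its factors, this is a
filtration.

Write $\pi_{-1}=\un_{-1}$ and $\pi_0=\un_0$. For $1\le i\le\ell$,
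\begin{equation}
A_\varepsilon\alpha_i=2\pi_{i-1},\qquad
A_\varepsilon\beta_i=2\pi_{i-2},\qquad
A_\varepsilon\pi_i=2\alpha_{i+1}+2\beta_{i+2},
\end{equation}
where $\alpha_{\ell+1}$ stands for $\chi+\chi'$, and
$\beta_{\ell+1}=\beta_{\ell+2}=0$. Moreover,
\begin{equation}
A_\varepsilon\chi=\pi_\ell+(-1)^\varepsilon\chi',\qquad
A_\varepsilon\chi'=\pi_\ell+(-1)^\varepsilon\chi,
\end{equation}
and each $A_\varepsilon\un_z$ is a combination of indicators and of the
vectors $\alpha_1,\beta_1,\beta_2$, which have weight $1$. Hence
$A_0U_w\subseteq U_{w+1}$. The vectors of $U_{\gamma_\ell}$ are constant on
$X_u$ and on $X_{u'}$, so $A_0$ and $A_1$ coincide on this space. By
Lemma~\ref{agree}, no tree with at most $2\gamma_\ell+3$ vertices
distinguishes $G_0$ and $G_1$.

Now let $T_{-1}=T_0=\bullet$ and $T_i=B_+(T_{i-1})B_+(T_{i-2})$, a tree with
$\gamma_i$ edges. Join the roots of two copies of $B_+(T_\ell)$. The resulting
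tree has $2\gamma_\ell+4=4f_{\ell+2}$ vertices. Let $\phi$ send these two
roots to $u$ and $u'$, and the root of each subtree $T_i$ to $i$. In a lift of
$\phi$, the root of each $T_i$ goes to $(0,0)$, by induction on $i$, so that
the two central vertices go to $0$. This is impossible for $\varepsilon=1$,
and Lemma~\ref{lift} applies.
\qed

\medskip
{\bf Remark.} Adding isolated vertices, we see that the analogue of $N(n)$ for
simple graphs lies between constant multiples of $(1.127)^n$ and $3^{n/3}$.
Its exact growth rate remains open.

\section{Graphs of bounded treewidth}

One might hope to replace a huge distinguishing tree by a small graph of
larger, but bounded, treewidth. This is not possible in general.

\begin{theorem}\label{tw}
For every $k\ge1$, there is $c_k>0$ with the following property. For all large
$n$, there are two simple graphs on $n$ vertices which are distinguished by a
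tree, but by no graph of treewidth at most $k$ with fewer than $2^{c_kn}$
vertices.
\end{theorem}

\subsection{Construction}

Let $t=18(k+1)$. Fix an $8$-regular bipartite graph of girth greater than
$10t$; such graphs exist~\cite{ES}. Identify both of its sides with $[m]$. For
$j$ on the left side, let $\Lambda(j)$ be its set of neighbours. For a set $S$
on the left side, let $\partial S$ be the set of vertices having an odd number
of neighbours in $S$. Then
\begin{equation}\label{expand}
|\partial S|\ge6|S|\qquad\text{whenever }|S|\le5t.
\end{equation}
Indeed, the $8|S|$ edges at $S$ form a forest, so $S$ has $p\ge7|S|$
neighbours. If $p_1$ of them have only one neighbour in $S$, then
$8|S|\ge2p-p_1$, whence $p_1\ge6|S|$.

Consider the following system over $\F_2$, in the variables $x_{i,j}$, for
$0\le i\le\ell$ and $j\in[m]$:
\begin{equation}
\begin{split}
E_{0,j}&:\quad x_{0,j}=0,\\
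E_{i,j}&:\quad x_{i,j}+\sum_{j'\in\Lambda(j)}x_{i-1,j'}=0
\qquad(1\le i\le\ell),\\
E_*&:\quad x_{\ell,1}=\varepsilon.
\end{split}
\end{equation}
Let $\Gamma$ be the incidence graph between variables and equations. A
variable carries the set $\F_2$, an equation carries the set of its solutions
in its own variables (of which there are at most $9$), and an edge requires
that the two values of the variable agree. This defines two graphs $G_0$ and
$G_1$, with $(258\ell+3)m+1$ vertices each.

They are distinguished by a tree. To see this, unfold $\Gamma$ from $E_*$: the
child of $E_*$ is $x_{\ell,1}$, the child of $x_{i,j}$ is $E_{i,j}$, and the
children of $E_{i,j}$ are its other variables. A lift of this tree must give
the value $0$ to all the variables, which is impossible for $\varepsilon=1$.

Since $m$ depends only on $k$, Theorem~\ref{tw} follows from the next
statement, by adding isolated vertices to both graphs.

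\begin{proposition}\label{large}
A graph $F$ of treewidth at most $k$ which distinguishes $G_0$ and $G_1$ has
at least $2^\ell/(30t)$ vertices.
\end{proposition}

The rest of the section is devoted to the proof.

\subsection{Inconsistent systems}

By Lemma~\ref{lift}, the system of some $\phi:F\to\Gamma$ has no solution for
$\varepsilon=1$. Its unknowns are one $\xi_v$ for each vertex $v$ over a
variable, and one $\xi_{u,x}$ for each vertex $u$ over an equation and each
variable $x$ of this equation. It has one equation for each such $u$, and the
equation $\xi_{u,\phi(v)}+\xi_v=0$ for each edge $uv$. Some of these equations
add up to $0=1$. Let $P$ and $D$ be the corresponding sets of vertices and of
edges. Then:
\begin{enumerate}
\item a vertex over a variable meets an even number of edges of $D$;
\item if $x$ is a variable of the equation $\phi(u)$, the number of edges of
$D$ from $u$ to $\phi^{-1}(x)$ is odd iff $u\in P$;
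\item an odd number of vertices of $P$ lie over $E_*$.
\end{enumerate}

For $X\subseteq V(F)$, let $\sigma(X)$ be the set of equations having an odd
number of preimages in $P\cap X$. Let $\delta(X)$ be the set of variables
occurring in an odd number of the equations of $\sigma(X)$, and set
\begin{equation}
S_i(X)=\{j\mid E_{i,j}\in\sigma(X)\},\qquad\mu_i(X)=|S_i(X)|.
\end{equation}
Each $\mu_i$ is subadditive on disjoint unions, and is at most $1$ on
singletons.

For $1\le i\le\ell$, the variable $x_{i-1,j}$ is in $\delta(X)$ iff $j$ is in
exactly one of $\partial S_i(X)$ and $S_{i-1}(X)$. Hence, by~\eqref{expand},
\begin{equation}\label{descend}
\mu_{i-1}(X)\ge6\mu_i(X)-|\delta(X)|\qquad\text{whenever }\mu_i(X)\le5t.
\end{equation}

Let $x\in\delta(X)$, and consider the edges of $D$ having an end over $x$. By
(2), an odd number of them have their other end in $X$. By (1), an even number
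of them have their end over $x$ in $X$. So one of them has exactly one end in
$X$. Consequently, if the edges leaving $X$ can be covered by $q$ vertices,
then
\begin{equation}\label{cover}
|\delta(X)|\le9q.
\end{equation}

\subsection{Counting disjoint pieces}

Take a rooted binary tree decomposition of $F$ of width at most $k$. After
duplicating bags, we can assign the vertices of $F$ to distinct leaves whose
bags contain them. Let $\LL$ be the family of the nonempty sets of vertices
assigned below a node. Any two members of $\LL$ are nested or disjoint,
$V(F)\in\LL$, and a member which is not a singleton is the disjoint union of
two members, its children. The edges leaving a member are covered by the bag
of the corresponding node.

A \emph{piece} is a set $X\setminus Y$, where $X\in\LL$,
$Y\in\LL\cup\{\emptyset\}$ and $Y\subseteq X$. The edges leaving a piece are
covered by two bags. By~\eqref{cover}, $|\delta(Z)|\le t$ for every piece $Z$.

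\begin{lemma}\label{split}
Let $\mu=\mu_i$. A piece with $\mu>t$ contains a piece with $t<\mu\le2t$. A
piece with $\mu>5t$ contains two disjoint such pieces.
\end{lemma}

\Proof
Let $X\setminus Y$ be the piece, and let $X_1\subseteq X$ be a minimal member
of $\LL$ such that $\mu(X_1\setminus Y)>t$. Then $X_1\setminus Y$ is a piece,
and $X_1$ is not a singleton. Considering its children, we get
$\mu(X_1\setminus Y)\le2t$.

The remainder $X\setminus(Y\cup X_1)$ is a piece if $Y\subseteq X_1$.
Otherwise, $Y$ and $X_1$ are disjoint. Let then $M$ be the smallest member
containing both, with children $M_1\supseteq Y$ and $M_2\supseteq X_1$. The
remainder is the disjoint union of the pieces $X\setminus M$,
$M_1\setminus Y$ and $M_2\setminus X_1$. If $\mu(X\setminus Y)>5t$, the
remainder has $\mu>3t$. So in both cases it contains a piece with $\mu>t$, to
which the first assertion applies.
\qed

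\medskip
We can now prove Proposition~\ref{large}. If $i\ge1$, a piece with $\mu_i>5t$
contains two disjoint pieces with $t<\mu_i\le2t$. By~\eqref{descend}, each of
them satisfies $\mu_{i-1}>6t-t=5t$. By induction on $i$, a piece with
$\mu_i>5t$ has at least $2^i$ vertices.

Consider finally the piece $X=V(F)$, for which $\delta(X)=\emptyset$. By (3),
$E_*\in\sigma(X)$. As the variables $x_{\ell,j}$ occur only in $E_{\ell,j}$
and $E_*$, we have $S_\ell(X)=\{1\}$. By~\eqref{descend}, $\mu_i(X)$ is
multiplied by at least $6$ each time $i$ decreases by one, until it exceeds
$5t$. Let $i_0$ be the least integer such that $6^{i_0}>5t$, so that
$2^{i_0}\le6^{i_0}\le30t$. If $\ell<i_0$, there is nothing to prove.
Otherwise, $\mu_i(X)>5t$ for some $i\ge\ell-i_0$, and
\begin{equation}
|V(F)|\ge2^{\ell-i_0}\ge\frac{2^\ell}{30t}.
\end{equation}
\qed

\medskip
{\bf Remark.} Theorem~\ref{tw} applies at once to all the classes of bounded
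treewidth which contain the trees, such as outerplanar or series-parallel
graphs. For $k=1$, it is optimal up to the value of $c_1$, by
Theorem~\ref{main}. For $k\ge2$, we do not know whether the exponent must grow
faster than linearly in $n$.

\footnotesize
\begin{thebibliography}{99}

\bibitem{BLV}{\sc C. Berkholz, M. Lichter} and {\sc H. Vinall-Smeeth},
{\it Supercritical size-width tree-like resolution trade-offs for graph
isomorphism}, preprint (2024).

\bibitem{BN}{\sc C. Berkholz} and {\sc J. Nordstr\"om},
{\it Near-optimal lower bounds on quantifier depth and Weisfeiler--Leman
refinement steps}, J. ACM {\bf 70} (2023).

\bibitem{Bu}{\sc J. C. Butcher},
{\it An algebraic theory of integration methods},
Math. Comp. {\bf 26} (1972), 79--106.

\bibitem{CFI}{\sc J.-Y. Cai, M. F\"urer} and {\sc N. Immerman},
{\it An optimal lower bound on the number of variables for graph
identification}, Combinatorica {\bf 12} (1992), 389--410.

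\bibitem{DGR}{\sc H. Dell, M. Grohe} and {\sc G. Rattan},
{\it Lov\'asz meets Weisfeiler and Leman}, Proc. ICALP 2018.

\bibitem{Dv}{\sc Z. Dvo\v r\'ak},
{\it On recognizing graphs by numbers of homomorphisms},
J. Graph Theory {\bf 64} (2010), 330--342.

\bibitem{ES}{\sc P. Erd\H os} and {\sc H. Sachs},
{\it Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl},
Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe {\bf 12}
(1963), 251--257.

\bibitem{GLN}{\sc M. Grohe, M. Lichter} and {\sc D. Neuen},
{\it The iteration number of the Weisfeiler--Leman algorithm},
Proc. LICS 2023.

\bibitem{GRS}{\sc M. Grohe, G. Rattan} and {\sc T. Seppelt},
{\it Homomorphism tensors and linear equations}, Proc. ICALP 2022.

\bibitem{KM}{\sc S. Kiefer} and {\sc B. D. McKay},
{\it The iteration number of colour refinement}, Proc. ICALP 2020.

\bibitem{Lo}{\sc L. Lov\'asz},
{\it Operations with structures},
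Acta Math. Acad. Sci. Hungar. {\bf 18} (1967), 321--328.

\bibitem{Ra}{\sc A. Razborov},
{\it A new kind of tradeoffs in propositional proof complexity},
J. ACM {\bf 63} (2016).

\bibitem{Ro}{\sc D. E. Roberson},
{\it Oddomorphisms and homomorphism indistinguishability over graphs of
bounded degree}, arXiv:2206.10321.

\bibitem{Se}{\sc T. Seppelt},
{\it An algorithmic meta theorem for homomorphism indistinguishability},
Proc. MFCS 2024.

\end{thebibliography}
\end{document}
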